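\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[A short proof of uniqueness for Ricci flow]
{A short proof of uniqueness for Ricci flow with curvature bounded by $K/t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of M.-C. Lee's theorem that a Ricci flow with
curvature bounded by $K/t$ is determined by its complete initial metric. The
proof is a single energy estimate, which holds however far apart the two
solutions are. It needs no growth condition on the initial curvature, no
smallness of the Ricci curvature and no harmonic map heat flow.
\end{abstract}

\maketitle

\section{Introduction}

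Given a complete Riemannian manifold $(M^n,g_0)$, consider the initial value
problem
$$\partial_t g=-2Ric(g(t)),\qquad g(0)=g_0$$
for Hamilton's Ricci flow. Manifolds will be connected and without boundary,
and solutions will be smooth up to $t=0$. Uniqueness is due to Hamilton
\cite{Ham82} when $M$ is compact, and to Chen and Zhu \cite{CZ} for solutions
of bounded curvature, the class in which Shi \cite{Shi} proved existence.
Kotschwar \cite{K1} found a direct proof by estimating the differences of the
metrics, connections and curvatures of two solutions in $L^2$. His energy
method also reaches curvature bounds $Kt^{-\gamma}$ with $\gamma<1$ \cite{K2}.

Flows constructed from metrics of unbounded curvature, as in \cite{CRW,ST2},
typically satisfy only $|Rm|\le K/t$. This bound is not integrable in time, so
two such solutions are not known in advance to be uniformly equivalent. The main
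theorem of Lee's paper \cite[Theorems 1.2 and 3.1]{Lee1} gives uniqueness in
this class under the additional assumptions
\begin{equation}\label{extra}
|Rm(g_0)|\le C_0(d_{g_0}(x,p)+1)^m,\qquad
|Ric(g)|_g+|Ric(\tilde g)|_{\tilde g}\le\frac{\epsilon(m)}{t}.
\end{equation}
Through Chen's local curvature estimate \cite{Chen}, these assumptions bound the
ratio of the two metrics by a small power of the distance, which Kotschwar's
energy can absorb. Lee and Ma \cite{LM} replaced \eqref{extra} by the assumption
that both solutions are uniformly equivalent to $g_0$.

Later Lee \cite{Lee2} removed all additional assumptions. He builds local
solutions of the harmonic map heat flow between the two Ricci flows, and then
controls the resulting Ricci--DeTurck flow by higher order estimates and a local
maximum principle. See \cite{HP} for a recent application of that theorem and
\cite{FLS} for a related approach to singular initial data.

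The purpose of this note is to prove the general theorem by an argument shorter
than those of \cite{Lee1} and \cite{Lee2}.

\begin{thm}[Lee]\label{main}
Let $(M,g_0)$ be complete. Let $g(t)$ and $\tilde g(t)$ be smooth Ricci flows on
$M\times[0,T]$ with $g(0)=\tilde g(0)=g_0$, and assume that for some $K>0$,
$$|Rm(g(t))|_{g(t)}+|Rm(\tilde g(t))|_{\tilde g(t)}\le\frac Kt
\quad\text{on }M\times(0,T].$$
Then $g(t)=\tilde g(t)$ for all $t\in[0,T]$.
\end{thm}

This contains \cite[Theorems 1.2 and 3.1]{Lee1}, with any value of
$\epsilon(m)$.

The new idea is to make no attempt to bound the ratio of the metrics. In
Kotschwar's energy we replace $|g-\tilde g|^2$ by a function $u$ which is
comparable to it when the metrics are close, and which grows like the cube of
their ratio. We also switch off the curvature term where $u$ is large. Where $u$
is small, the usual computation applies. Where $u$ is large, no cancellation
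between the two flows is needed: estimating each flow separately produces
errors that $u$ itself dominates. The resulting inequality is localized with a
cutoff function that recedes like $t^{1/3}$, which is fast enough to overcome
the volume growth allowed by the bound $K/t$.

The other ingredients have precedents. The identities \eqref{diff} below are
Kotschwar's \cite{K1}. The use of infinite order agreement at $t=0$ to handle a
coefficient $C/t$ comes from Lee and Ma \cite{LM}. Cutoff functions built from
the evolving distance go back to Perelman \cite{P}, and Shi \cite{Shi} used
power sums of eigenvalues to compare two metrics.

Theorem \ref{main} is proved in Section \ref{s-rf}. The paper \cite{Lee1} also
contains a separate result on the K\"ahler--Ricci flow. For completeness we
treat it in Section \ref{s-kr}, which plays no part in the main proof.

\section{Uniqueness of Ricci flow}\label{s-rf}

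Let $g$ and $\tilde g$ be as in Theorem \ref{main}, and rescale so that $T=1$.
Fix $p\in M$. Norms, covariant derivatives, the distance $d_t$, the balls $B_t$
and the measure $d\mu_t$ refer to $g(t)$ unless otherwise marked. We write $R$
and $\tilde R$ for the curvature tensors $R_{ijk}^l$ and $\tilde R_{ijk}^l$, and
$R_{ij}$ and $\tilde R_{ij}$ for the Ricci tensors. Constants denoted by $C$
depend only on $n$ and $K$.

\subsection{Estimates on distance, curvature and volume}
We quote three standard estimates, each of which concerns a single flow.

The first is the Hamilton--Perelman distance estimate, in the form given by
Simon and Topping \cite[Corollary 3.3]{ST1}. For a Ricci flow with complete
initial metric and $|Rm|\le K/t$, and for every $x\in M$,
\begin{equation}\label{dist}
t\mapsto d_t(x,p)+\beta\sqrt{Kt}\quad\text{is nondecreasing},
\end{equation}
where $\beta=\beta(n)$. In particular every $g(t)$-ball lies in a $g_0$-ball, so
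$g(t)$ is complete. The same goes for $\tilde g(t)$.

The second is Shi's estimate \cite{Shi}. A complete Ricci flow on $[0,\tau]$
with $|Rm|\le K/\tau$ satisfies $|\nabla Rm|\le C\tau^{-3/2}$ at time $\tau$.
Applying this on $[t/2,t]$ gives
\begin{equation}\label{shi}
|R|+|\tilde R|_{\tilde g}\le Ct^{-1},\qquad
|\nabla R|+|\tilde\nabla\tilde R|_{\tilde g}\le Ct^{-3/2}.
\end{equation}

The third is Bishop's volume comparison. Since $Ric(g(t))\ge -C/t$ and $t\le1$,
it gives
\begin{equation}\label{vol}
\Vol_{g(t)}B_t(p,r)\le Ce^{Cr/\sqrt t}\quad\text{for all }r>0.
\end{equation}

\subsection{Cutoff function on $M$}
In what follows, $|\nabla\phi|^2/\phi$ is taken to be zero where $\phi=0$.

\begin{lma}\label{cutoff}
For every sufficiently large $r$ there is a locally Lipschitz function
$\phi:M\times(0,1]\to[0,1]$ such that
\begin{enumerate}
\item[(i)] $\phi(\cdot,t)\ge e^{-1}$ on $B_t(p,r)$, and $\phi(\cdot,t)$ vanishes
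outside a compact set independent of $t$;
\item[(ii)] $\partial_t\phi\le0$ almost everywhere, and for almost every $t$,
$$\int_M\Big(\partial_t\phi+\frac{|\nabla\phi|^2}{\phi}\Big)_+d\mu_t
\le e^{-r/\sqrt t}.$$
\end{enumerate}
\end{lma}

\begin{proof}
Let
$$z=6-4t^{1/3}-\frac{d_t(x,p)}{r},\qquad
\phi=\begin{cases}e^{-1/z^3}&\text{if }z>0,\\ 0&\text{if }z\le0.\end{cases}$$
We have $z\ge1$ on $B_t(p,r)$. By \eqref{dist},
$$\{z(\cdot,t)>0\}\subset B_t(p,6r)\subset B_0(p,6r+\beta\sqrt K).$$
This proves (i). For large $r$, \eqref{dist} also gives, almost everywhere,
$$\partial_tz\le-\frac43t^{-2/3}+\frac{\beta\sqrt K}{2r}t^{-1/2}\le-t^{-2/3}.$$
Thus $\partial_t\phi\le0$. Since $|\nabla z|\le1/r$, on $\{z>0\}$ we have
$$\partial_t\phi+\frac{|\nabla\phi|^2}{\phi}
\le 3z^{-4}\big(3z^{-4}r^{-2}-t^{-2/3}\big)e^{-1/z^3}.$$
The right side is positive only if $z^{-4}>\frac13r^2t^{-2/3}$. In that case
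$z^{-3}>\frac13r^{3/2}t^{-1/2}$, and the right side is at most
$$9z^{-8}e^{-1/z^3}\le Ce^{-1/(2z^3)}\le C\exp\Big(-\frac{r^{3/2}}{6\sqrt t}\Big).$$
By \eqref{vol}, the integral in (ii) is therefore at most
$C\exp\big((Cr-\frac16r^{3/2})/\sqrt t\big)$. For large $r$ this is at most
$e^{-r/\sqrt t}$ for all $t\in(0,1]$.
\end{proof}

\subsection{Evolution of the energy density}
Define the tensors
$$h=g^{-1}-\tilde g^{-1},\qquad A=\Gamma-\tilde\Gamma,\qquad S=R-\tilde R,$$
$$V^a=g^{ab}\nabla_bR-\tilde g^{ab}\tilde\nabla_b\tilde R.$$
Along the Ricci flow,
\begin{equation}\label{evol}
\partial_t\Gamma=g^{-1}*\nabla R,\qquad
\partial_tR=\nabla_a(g^{ab}\nabla_bR)+g^{-1}*R*R,
\end{equation}
where $*$ denotes a universal linear combination of contractions. Subtract the
same equations for $\tilde g$, and from now on raise and lower indices freely
with $g$. We have $\nabla R-\tilde\nabla\tilde R=V+h*\tilde\nabla\tilde R$, and
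$(\nabla-\tilde\nabla)W=A*W$ for any tensor $W$. Hence
\begin{equation}\label{diff}
\begin{split}
\partial_tA&=g^{-1}*V+h*\tilde\nabla\tilde R,\\
\nabla S&=V+h*\tilde\nabla\tilde R+A*\tilde R,\\
\partial_tS&=\dv V+\tilde g^{-1}*A*\tilde\nabla\tilde R
+h*\tilde R*\tilde R+S*R+S*\tilde R,
\end{split}
\end{equation}
where $\dv V=\nabla_aV^a$.

Let $\lambda_1,\dots,\lambda_n>0$ be the eigenvalues of the endomorphism
$P=g^{-1}\tilde g$, and put
$$u=\tr(P^3+P^{-3})-2n=\sum_i\big(\lambda_i^{3/2}-\lambda_i^{-3/2}\big)^2.$$
The function $u$ is smooth and nonnegative, it vanishes exactly where
$g=\tilde g$, and
\begin{equation}\label{eig}
\lambda_i^3+\lambda_i^{-3}\le u+2\quad\text{for each }i.
\end{equation}
At a given point choose a $g$-orthonormal basis $\{e_i\}$ that diagonalizes $P$.
With no summation over $i$, we have
$(\partial_tP)^i_i=2\lambda_iR_{ii}-2\tilde R_{ii}$ and
$(\nabla_kP)^i_i=-2\lambda_iA^i_{ki}$. Therefore
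\begin{equation}\label{du}
\begin{split}
\partial_tu&=6\sum_i(\lambda_i^3-\lambda_i^{-3})(R_{ii}-\lambda_i^{-1}\tilde R_{ii}),\\
\nabla_ku&=-6\sum_i(\lambda_i^3-\lambda_i^{-3})A^i_{ki}.
\end{split}
\end{equation}

Fix a smooth function $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$
and to $0$ on $[2,\infty)$, and write $\chi=\chi_0(u)$. Our energy density is
$$\E=u+t|A|^2+Q,\qquad\text{where}\quad Q=t^2\chi^2|S|^2.$$

\begin{lma}\label{density}
Let $X$ be the vector field $X^a=2t^2\chi^2\langle V^a,S\rangle$. On all of
$M\times(0,1]$ we have $Q\le C$ and
$$\partial_t\E\le\frac Ct\E+\dv X-t^2\chi^2|V|^2.$$
\end{lma}

\begin{proof}
\emph{The region $u\le2$.} Here $\frac12g\le\tilde g\le2g$ by \eqref{eig}, so
\eqref{shi} holds with all norms taken with respect to $g$. In particular
$t|S|\le C$, which shows that $Q\le C$ everywhere. We also have
$$|1-\lambda_i^{-1}|\le|\lambda_i^3-\lambda_i^{-3}|\le C\sqrt u.$$
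If $u\le1$ then $t^2|S|^2=Q$, while if $1\le u\le2$ then $t^2|S|^2\le C\le Cu$.
So throughout this region
\begin{equation}\label{control}
|h|+t^{1/2}|A|+t|S|\le C\sqrt\E.
\end{equation}
Note also that $|R_{ii}-\lambda_i^{-1}\tilde R_{ii}|\le C(|S|+|h|/t)$.
Substituting these bounds into \eqref{du} and \eqref{diff} gives
\begin{equation}\label{near1}
|\partial_tu|\le Ct^{-1}\E,\qquad|\partial_tA|\le C|V|+Ct^{-3/2}\sqrt\E
\end{equation}
and
\begin{equation}\label{near2}
|\nabla S-V|+|\nabla u||S|\le Ct^{-3/2}\sqrt\E,\qquad
|\partial_tS-\dv V|\le Ct^{-2}\sqrt\E.
\end{equation}

\emph{The region $u\ge1$.} Here we estimate the two flows separately. The basis
$\{\lambda_i^{-1/2}e_i\}$ is $\tilde g$-orthonormal, so
$|R_{ii}|+|\lambda_i^{-1}\tilde R_{ii}|\le C/t$. For the same reason, and by
\eqref{eig},
$$|\partial_t\tilde\Gamma|^2
\le\max_{i,j,k}\frac{\lambda_i\lambda_j}{\lambda_k}\,
|\partial_t\tilde\Gamma|^2_{\tilde g}
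\le(u+2)\,|\partial_t\tilde\Gamma|^2_{\tilde g}.$$
This is the reason for the exponent $3$ in the definition of $u$. By
\eqref{shi} and \eqref{evol},
$|\partial_t\Gamma|+|\partial_t\tilde\Gamma|_{\tilde g}\le Ct^{-3/2}$. Using
\eqref{eig}, \eqref{du} and $u+2\le3u\le3\E$, we conclude that
\begin{equation}\label{far}
|\partial_tu|\le Ct^{-1}\E,\qquad|\partial_tA|\le Ct^{-3/2}\sqrt\E.
\end{equation}

\emph{Conclusion.} Use \eqref{near1} where $u\le1$, so that $\chi=1$, and use
\eqref{far} elsewhere. This gives
$|\partial_tA|\le C\chi|V|+Ct^{-3/2}\sqrt\E$ at every point. The time
dependence of the norm contributes at most $Ct^{-1}|A|^2$ to $\partial_t|A|^2$,
so at every point
\begin{equation}\label{lower}
\partial_t(u+t|A|^2)\le\frac Ct\E+C\sqrt{t\E}\,\chi|V|.
\end{equation}

It remains to differentiate $Q$. Where $u\le2$, we have
$t^2|S|^2|\partial_t\chi|\le C\E/t$ by \eqref{near1}. Hence \eqref{control} and
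\eqref{near2} give
\begin{align*}
\partial_tQ&\le\frac Ct\E+2t^2\chi^2\langle\dv V,S\rangle\\
&=\frac Ct\E+\dv X-2t^2\chi^2\langle V,\nabla S\rangle
-4t^2\chi\langle V,\nabla\chi\otimes S\rangle\\
&\le\frac Ct\E+\dv X-2t^2\chi^2|V|^2+C\sqrt{t\E}\,\chi|V|.
\end{align*}
The same inequality holds on the open set $\{u>2\}$, where $\chi$, $Q$ and $X$
vanish. Add it to \eqref{lower} and use
$C\sqrt{t\E}\,\chi|V|\le t^2\chi^2|V|^2+C^2\E/t$.
\end{proof}

\subsection{Energy argument}

\begin{proof}[Proof of Theorem \ref{main}]
For large $r$, take $\phi$ from Lemma \ref{cutoff} and define the locally
Lipschitz function
$$E_r(t)=\int_M\E\phi\,d\mu_t,\qquad t\in(0,1].$$

We first examine $E_r$ as $t\to0$. Both flows are smooth up to $t=0$. If
$g-\tilde g=O(t^k)$ in $C^\infty_{loc}(M)$, then
$Ric(g)-Ric(\tilde g)=O(t^k)$ in $C^\infty_{loc}(M)$, and integrating the flow
equations from $t=0$ gives $g-\tilde g=O(t^{k+1})$ in $C^\infty_{loc}(M)$. By
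induction from $k=0$, this holds for every $k$. Since $\phi$ is supported in a
fixed compact set, for each fixed $r$ we get
\begin{equation}\label{flat}
E_r(t)=O(t^k)\quad\text{as }t\to0,\text{ for every }k.
\end{equation}

Next we differentiate $E_r$. Since $|X|\le2\sqrt Q\,t\chi|V|$, we have
$$-\langle X,\nabla\phi\rangle\le t^2\chi^2|V|^2\phi+Q\frac{|\nabla\phi|^2}{\phi}.$$
Apply Lemma \ref{density}, integrate by parts and use
$\partial_td\mu_t\le Ct^{-1}d\mu_t$. We obtain a constant $N=N(n,K)$ such that,
for almost every $t$,
$$E_r'\le\frac NtE_r
+\int_M\Big(\E\,\partial_t\phi+Q\frac{|\nabla\phi|^2}{\phi}\Big)d\mu_t.$$
Here $\E\,\partial_t\phi\le Q\,\partial_t\phi$, because $\E\ge Q$ and
$\partial_t\phi\le0$. As $0\le Q\le C$, Lemma \ref{cutoff}(ii) yields
$$E_r'\le\frac NtE_r+Ce^{-r/\sqrt t}.$$
Multiply by $t^{-N}$ and integrate. By \eqref{flat} there is no boundary term at
time zero, so for every $t\in(0,1]$,
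$$e^{-1}\int_{B_t(p,r)}u\,d\mu_t\le E_r(t)
\le Ct^N\int_0^ts^{-N}e^{-r/\sqrt s}\,ds.$$
The constants $C$ and $N$ do not depend on $r$. By dominated convergence, the
right side tends to zero as $r\to\infty$. Thus $u\equiv0$, that is,
$g=\tilde g$.
\end{proof}

\section{Uniqueness of K\"ahler--Ricci flow}\label{s-kr}

In the K\"ahler theorem of \cite{Lee1}, uniform equivalence is assumed and only
one of the flows has a curvature bound. The proof below is essentially Lee's.
It is shortened a little by starting at a positive time, which makes his
singular barrier unnecessary.

\begin{thm}[{\cite[Theorem 1.1]{Lee1}}]
Let $g(t)$ and $\tilde g(t)$ be K\"ahler--Ricci flows on $M\times[0,T]$ with the
same complete initial metric. If $|Rm(g(t))|\le K/t$ and
$\lambda^{-1}\tilde g\le g\le\lambda\tilde g$ for some constants $K$ and
$\lambda$, then $g=\tilde g$.
\end{thm}

\begin{proof}
Let $n$ now be the complex dimension, and write the flow as
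$\partial_tg_{i\bar j}=-R_{i\bar j}$. The function
$$w(x,t)=\int_0^t\log\frac{\det g}{\det\tilde g}(x,\tau)\,d\tau$$
satisfies $w_{i\bar j}=g_{i\bar j}-\tilde g_{i\bar j}$ and
$|w|\le nt\log\lambda$. The metric $g(T)$ has bounded curvature and is complete
by \eqref{dist}. Any such metric admits a smooth proper function $\rho\ge0$ with
bounded Hessian \cite{Tam}.

Fix $s\in(0,T)$ and $\delta>0$. On $[s,T]$ both flows are uniformly equivalent
to $g(T)$, so $\rho_{i\bar j}\le C_sg_{i\bar j}$ and
$\rho_{i\bar j}\le C_s\tilde g_{i\bar j}$ for some constant $C_s$. For
$\epsilon>0$, the function $w-\delta t-\epsilon\rho$ attains its maximum on
$M\times[s,T]$. At a maximum point with $t>s$ we would have
$g\le(1+C_s\epsilon)\tilde g$, and hence
$\delta\le\partial_tw\le n\log(1+C_s\epsilon)$. This is false for small
$\epsilon$. The maximum then occurs at time $s$, so
$w-\delta t-\epsilon\rho\le ns\log\lambda$ on $M\times[s,T]$. Letting
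$\epsilon$, $\delta$ and $s$ tend to zero in turn gives $w\le0$. The same
argument applies to $-w$. Thus $w\equiv0$ and $g=\tilde g$.
\end{proof}

\end{document}
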